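# Large $H$-colorable subgraphs without a bound on the clique number

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Max Partial $H$-Coloring, $H$ is a loopless graph on $k$ vertices, and the task is to find a maximum-revenue homomorphism from an induced subgraph of an $n$-vertex graph to $H$. Let $S_t$ be the $1$-subdivision of $K_{1,t}$. We prove the following.

- For every fixed $t$, the problem can be solved in $\{P_6,S_t\}$-free graphs in time $2^{O(k^3)}n^{O(k^2)}$. The earlier bounds were $n^{O(\omega(G)^t)}$ for fixed $H$, and $n^{O(k^4)}$ in the subclass of $P_5$-free graphs.
- For $t\ge3$, the exponent $k^2$ cannot be lowered to $k^{2-\varepsilon}$, unless 3-SAT with $N$ clauses can be solved in time $2^{O(N^{1-\delta})}$ for some $\delta>0$.
- If $F$ is an induced subgraph of a biclique with one pendant vertex at each vertex, then the problem is quasi-polynomial-time solvable in $\{P_\ell,F\}$-free graphs for all $\ell$ and $H$. For every other $F$ it is NP-hard for some $\ell$ and $H$.
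- If $F$ is an induced subgraph of some $P_5+rP_1$ or $rP_2$, then the problem is polynomial-time solvable in $F$-free graphs for all $H$. For every other $F$ it is NP-hard for some $H$.

## 1 Introduction

Maximum Weight Independent Set (MWIS), Odd Cycle Transversal and List $k$-Coloring are among the most studied problems in hereditary graph classes. Chudnovsky, King, Pilipczuk, Rzążewski and Spirkl [4] investigated their common generalization, Max Partial $H$-Coloring. For a fixed loopless $H$, they solved it in time $n^{O(\omega(G))}$ in $P_5$-free graphs and in time $n^{O(\omega(G)^t)}$ in $\{P_6,S_t\}$-free graphs. Here $S_2=P_5$, and $S_3$ is the $1$-subdivided claw. They deduced an $n^{O(n^{t/(t+1)})}$-time algorithm for the latter class. They reached polynomial time under additional restrictions, for instance in $P_5$-free graphs that exclude a bull or a threshold graph. Excluding $P_6$ alone does not suffice, since Odd Cycle Transversal is NP-hard in $P_6$-free graphs [5].

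The case $t=2$ has since been settled. Agrawal et al. [1] solved Odd Cycle Transversal in $P_5$-free graphs in polynomial time. Lokshtanov, Rzążewski, Saurabh, Sharma and Zehavi [20] extended this to the weighted list problem for every $H$, with running time $n^{O(k^4)}$, where $k=|V(H)|$. For complete $H$, polynomial-time algorithms are also known in $(P_5+rP_1)$-free graphs [16] and in $rP_3$-free graphs [7]. To our knowledge, the bounds of [4] for $t\ge3$ have not been improved.

**Our contribution.** Let $K^+_{r,r}$ be obtained from $K_{r,r}$ by attaching one pendant vertex to each vertex. It contains both $S_r$ and $K_{r,r}$ as induced subgraphs. We prove four results about Max Partial $H$-Coloring.

- **(R1)** For every fixed $t$, it can be solved in $\{P_6,S_t\}$-free graphs in time $2^{O(k^3)}n^{O(k^2)}$.
- **(R2)** Under the Satisfiability Hypothesis, for no $\varepsilon>0$ can it be solved in time $2^{k^{O(1)}}n^{O(k^{2-\varepsilon})}$ in $\{P_6,S_3\}$-free graphs, or in time $2^{k^{O(1)}}n^{O(k^{3/2-\varepsilon})}$ in $P_5$-free graphs. This holds even for $H=K_k$.
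- **(R3)** If $F$ is an induced subgraph of some $K^+_{r,r}$, then for all fixed $\ell$ and $H$ it can be solved in $\{P_\ell,F\}$-free graphs in time $n^{O(\log^2 n)}$. Otherwise it is NP-hard in these graphs for some $\ell$ and $H$.
- **(R4)** If $F$ is an induced subgraph of some $P_5+rP_1$ or $rP_2$, then for every fixed $H$ it can be solved in $F$-free graphs in polynomial time. Otherwise it is NP-hard in these graphs for some $H$.

Result (R1) gives polynomial time in every class for which [4] gives an algorithm. It also lowers the exponent of $n$ in [20] from $k^4$ to $k^2$.

The *Satisfiability Hypothesis* of Stearns and Hunt [26] implies that, for every $\delta>0$, 3-SAT with $N$ clauses cannot be solved in time $2^{O(N^{1-\delta})}$. We do not assume the Exponential Time Hypothesis, whose refutation was recently announced. The announced algorithms do not contradict the Satisfiability Hypothesis; see [22].

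In (R3) we fall short of polynomial time. However, the algorithm is a polynomial-time reduction to MWIS in $P_{\ell'}$-free graphs for some $\ell'$. It therefore becomes polynomial if, as conjectured, that problem is polynomial-time solvable for all $\ell'$.

**Our techniques.** The algorithms of [4], which build on Hoàng et al. [17], split an instance along the boundary of a neighborhood. For each color they guess a few vertices that dominate all neighbors of that color class across the boundary. In $\{P_6,S_t\}$-free graphs the number of vertices needed grows with $\omega(G)$. We show that after just two vertices are guessed, the undominated neighbors form a *module*. Moreover, the modules of different colors interact so simply that $O(k)$ guessed vertices suffice to split the instance.

We combine this with a strategy from [1, 11, 16, 20]: compute candidates for the components of a solution, and then pack them using MWIS. As in [4], progress is measured by a clique number, but here it is the clique number of the solution.

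For (R3) we use the standard conflict graph of vertex–color pairs; see [8] for a recent use with two colors. The new ingredient is a Ramsey-type lemma showing that this graph has no long induced path.

**Other related work.** Brettell et al. [3] proved that $\{P_\ell,S_t\}$-free graphs of bounded clique number have bounded mim-width. Rzążewski [25] proved that $k$-Coloring is W[1]-hard in $2P_2$-free graphs. Like that reduction, our proof of (R2) encodes choices by nested neighborhoods. Dichotomies for complete $H$ and one forbidden graph appear in [7, 8]. The boundary in (R4) is different: for example, $2P_3$ lies on the hard side.

**Organization.** Section 2 collects known tools. Sections 3 and 4 prove (R1) and the algorithmic half of (R4). Section 5 gives the algorithm of (R3), and Section 6 completes both dichotomies. Section 7 proves (R2), and Section 8 lists open problems.

## 2 Preliminaries

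**Graphs.** For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all its neighbors, and $N(X)=N[X]-X$. A vertex set is *connected* if it is nonempty and induces a connected graph. Two disjoint sets are *complete* if all edges between them are present, and *anti-complete* if none is. An *induced matching* is a set of pairwise anti-complete edges. A vertex outside $X$ is *mixed* on $X$ if it has both a neighbor and a non-neighbor in $X$. A vertex that is mixed on a connected set is mixed on one of its edges.

**Theorem 1.** *MWIS can be solved in polynomial time in $P_6$-free graphs [13]. For every fixed $\ell$, it can be solved in time $n^{O(\log^2n)}$ in $P_\ell$-free graphs ([23], improving on [10]).*

**Lemma 2** (monitors, [4]). *Every connected $P_6$-free graph $G$ has a connected set $X$ with $|X|\le3$ such that each component of $G-N[X]$ is complete to some vertex of $N(X)$.*

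A *module* is a vertex set on which no vertex is mixed. An *anticomponent* is a component of the complement graph. The strong modules of the modular decomposition give the following; see [14].

**Lemma 3.** *Given $G$, one can compute in polynomial time at most $2n$ modules with the following property. Every nonempty module of $G$ is, for one of the computed modules $M$, a union of components of $G[M]$ or a union of anticomponents of $G[M]$.*

The *blob graph* of a family of connected sets in $G$, with repetitions allowed, has these sets as its vertices. Two of them are adjacent unless they are anti-complete. The next observation is essentially from [11].

**Lemma 4.** *Let $\ell\ge3$ and $r\ge0$. Every blob graph of a $(P_\ell+rP_1)$-free graph is $(P_\ell+rP_1)$-free.*

*Proof.* Suppose that $D_1,\dots,D_\ell$ form an induced path in the blob graph. Label each vertex of their union by the index of a set containing it, using both labels $1$ and $\ell$. The union is connected, and labels of adjacent vertices differ by at most one. So a shortest path in the union from label $1$ to label $\ell$ contains an induced $P_\ell$. For each isolated vertex of $P_\ell+rP_1$, add any vertex of the corresponding set. □

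**$H$-colorings.** Throughout, $H$ is a loopless graph on $[k]=\{1,\dots,k\}$. An instance of Max Partial $H$-Coloring consists of a graph $G$ and a function $\mathsf{rev}\colon V(G)\times[k]\to\mathbb Q$. A *solution* is a homomorphism $\phi$ from an induced subgraph $G[\operatorname{dom}\phi]$ to $H$. We maximize $\mathsf{rev}(\phi)=\sum_{u\in\operatorname{dom}\phi}\mathsf{rev}(u,\phi(u))$. Lists are modeled by negative revenues. Running times omit a factor polynomial in the bit length of the revenues.

Elements of $V(G)\times[k]$ are called *assignments*. Distinct assignments $(u,c)$ and $(v,d)$ *conflict* if $u=v$, or if $uv\in E(G)$ and $cd\notin E(H)$. This defines the *conflict graph* $\Gamma(G,H)$. Viewed as sets of assignments, the solutions are exactly its independent sets.

## 3 Containers in $\{P_6,S_t\}$-free graphs

**Definition 1.** Let $Z$ be a connected set in $G$, and put $A=N(Z)$ and $B=V(G)-N[Z]$. A *$k$-cover* of $Z$ is a family of tuples $(U_1,\dots,U_k,W_1,\dots,W_k)$, with $U_c\subseteq A$ and $W_d\subseteq B$, that has the following property. For all independent sets $I_1,\dots,I_k\subseteq A$ and $J_1,\dots,J_k\subseteq B$, some tuple satisfies, for all $c,d\in[k]$:

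- $I_c\subseteq U_c$ and $J_d\subseteq W_d$; and
- if $I_c$ is anti-complete to $J_d$, then $U_c$ is anti-complete to $W_d$.

We say that such a tuple *captures* these sets.

**Lemma 5.** *Let $t\ge2$. Given a $\{P_6,S_t\}$-free graph $G$ and a connected set $Z$, one can compute a $k$-cover of $Z$ in time $2^{O(k^2)}n^{O(tk)}$.*

We prove Lemma 5 through four claims. A *link* between distinct vertices $a,a'\in A$ is an induced $a$–$a'$ path with interior in $Z$. A link always exists, and its interior is anti-complete to $B$. It has at least three vertices if $a$ and $a'$ are non-adjacent.

**Claim 1.** *If $I\subseteq A$ and $Y\subseteq N(I)\cap B$ are independent, then $Y\subseteq N(I')$ for some $I'\subseteq I$ with $|I'|<t$.*

*Proof of Claim.* Take a minimal $I'\subseteq I$ with $Y\subseteq N(I')$, and suppose $|I'|\ge t$. Each $a\in I'$ has a neighbor $b_a\in Y$ with no other neighbor in $I'$. A link between $a,a'\in I'$ extends by $b_a$ and $b_{a'}$ to an induced path, so every such link has exactly three vertices.

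Let $x\in Z$ have the most neighbors in $I'$. If $x$ is complete to $I'$, then it is the center of an induced $S_t$. So let $a\in I'$ be a non-neighbor of $x$, let $a'\in I'$ be a neighbor of $x$, and let $a-x'-a'$ be a link. By the choice of $x$, some $a''\in I'$ is adjacent to $x$ but not to $x'$. If $xx'$ is an edge, then $a-x'-x-a''$ is a link with four vertices. Otherwise $b_a-a-x'-a'-x-a''$ is an induced $P_6$. Both are impossible. ⌟

**Claim 2.** *For every nonempty independent $I\subseteq A$ there are $a_0,a_1\in I$ such that $N(I)\cap B'$ is a module of $G[B']$, where $B'=B-N(\{a_0,a_1\})$.*

*Proof of Claim.* Pick any $a_0\in I$. If $(N(I)\cap B)-N(a_0)$ is empty, take $a_1=a_0$. Otherwise let $b_1$ be a vertex of this set with the fewest neighbors in $I$, and let $a_1\in I$ be one of those neighbors.

Let $q\in N(I)\cap B'$ and $y\in B'-N(I)$. It suffices to show that $y$ is adjacent to $q$ if and only if it is adjacent to $b_1$. The vertex $a_1$ is adjacent to $b_1$ and not to $q$. By the choice of $b_1$, some vertex of $I$ is therefore adjacent to $q$ and not to $b_1$.

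Suppose that $\{b,b'\}=\{b_1,q\}$ and that $y$ is adjacent to $b$ but not to $b'$. Take $a\in I$ adjacent to $b$ but not $b'$, and $a'\in I$ adjacent to $b'$ but not $b$. Note that $a_0$ is adjacent to none of $y,b,b'$.

- If $bb'\notin E(G)$, then $y-b$, a link from $a$ to $a'$, and $b'$ form an induced path.
- If $bb'\in E(G)$, then $y-b-b'$ and a link from $a'$ to $a_0$ form an induced path.

Either path has at least six vertices, a contradiction. ⌟

A *sketch* of an independent set $I\subseteq A$ is a pair $(B',M)$ such that:

- $B-N(I)\subseteq B'\subseteq B$;
- $M$ is a module of $G[B']$; and
- $N(I)\cap B'$ is a union of (possibly zero) anticomponents of $G[M]$.

**Claim 3.** *In time $n^{O(t)}$ one can list pairs that include a sketch of every independent $I\subseteq A$.*

*Proof of Claim.* For $I=\emptyset$ use $(B,\emptyset)$. Otherwise let $B'$ be given by Claim 2; there are at most $n^2$ options for it. Put $Q=N(I)\cap B'$. If $Q=\emptyset$, use $(B',\emptyset)$. Otherwise let $M$ be the module given for $Q$ by Lemma 3 in $G[B']$.

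If $Q$ is a union of anticomponents of $G[M]$, use $(B',M)$. If $Q$ is a union of components of $G[M]$, choose one vertex from each of these components and apply Claim 1. We get $I'\subseteq I$ with $|I'|<t$ such that $Q$ is the union of the components of $G[M]$ that meet $N(I')$. Hence there are only $n^{O(t)}$ options for the sketch $(B',Q)$. ⌟

A sketch does not say which anticomponents of $G[M]$ lie in $N(I)$. One further vertex compensates for this in all sketches at once.

**Claim 4.** *Let $I_c\subseteq A$, for $c\in C$, be independent sets with sketches $(B_c,M_c)$. Let $J\subseteq B$ be independent and anti-complete to every $I_c$. Put $B^*=B\cap\bigcap_{c\in C}B_c$. Then there are $C'\subseteq C$ and $Y\subseteq J$ with $|Y|\le1$ such that*
$$W=B^*-\Big(N(Y)\cup\bigcup_{c\in C'}M_c\Big)$$
*contains $J$ and is anti-complete to every $I_c$.*

*Proof of Claim.* Let $C'=\{c\in C: M_c\cap J=\emptyset\}$. Then $J\subseteq W$ for every choice of $Y$. Put $Q_c=N(I_c)\cap B^*\subseteq M_c$, and call $c$ *active* if $c\notin C'$ and $Q_c\ne\emptyset$. We need $Q_c\subseteq N(Y)$ for all active $c$. If no $c$ is active, take $Y=\emptyset$.

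A vertex of $J\cap M_c$ is not in $N(I_c)$. So its anticomponent in $G[M_c]$ avoids $Q_c$, and the vertex is complete to $Q_c$. It therefore suffices to show that the nonempty sets $J\cap M_c$, for active $c$, form a chain under inclusion. Then $Y$ can consist of any vertex of the smallest one.

Suppose otherwise. Say that $1$ and $2$ are active, $y_1\in (J\cap M_1)-M_2$, and $y_2\in(J\cap M_2)-M_1$. Pick $q_i\in Q_i$, so that $y_iq_i$ is an edge. All four vertices lie in $B_1\cap B_2$.

Since $M_1$ is a module of $G[B_1]$ and $y_1y_2$ is not an edge, $y_2$ is anti-complete to $M_1$. Symmetrically, $y_1$ is anti-complete to $M_2$. As $q_2$ is adjacent to $y_2$, we have $q_2\notin M_1$. Consequently $q_2$ has no neighbor in $I_1$. Moreover, $q_2$ is non-adjacent to $y_1\in M_1$, and hence also to $q_1\in M_1$. Symmetrically, $q_1$ has no neighbor in $I_2$.

Let $a_i\in I_i$ be a neighbor of $q_i$. Then $a_1\ne a_2$. Now $y_1-q_1$, a link from $a_1$ to $a_2$, and $q_2-y_2$ form an induced path on at least six vertices, a contradiction. ⌟

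*Proof of Lemma 5.* We enumerate all possibilities for the following data. For each $c\in[k]$, guess a sketch of $I_c$ from the list of Claim 3. For each $d\in[k]$, guess the set $C_d$ of those $c$ for which $I_c$ is anti-complete to $J_d$. Also guess the sets $C'$ and $Y$ of Claim 4, applied to $C_d$ and $J_d$. There are $2^{O(k^2)}n^{O(tk)}$ possibilities in total.

Let $W_d$ be the set defined in Claim 4, and put $U_c=A-\bigcup_{d:\,c\in C_d}N(W_d)$. For the correct guesses, this tuple captures the given sets. □

## 4 Branching

We first show that every component of a solution has a small connected dominating set.

**Lemma 6.** *Let $t\ge2$, and let $C$ be a connected, $k$-colorable, $\{P_6,S_t\}$-free graph. Then there are sets $X\subseteq Z\subseteq V(C)$ such that $Z$ is connected and dominating, $|Z|\le3+kt^2$, $|X|\le3$, and $\omega(C-N[X])<\omega(C)$.*

*Proof.* Take $X$ from Lemma 2. For each component $D$ of $C-N[X]$, fix a vertex $w_D\in N(X)$ complete to $D$. These vertices show that $\omega(C-N[X])<\omega(C)$.

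Partition $N(X)$ into $k$ independent sets, and let $I$ be one of them. Choose one vertex from each $D$ with $w_D\in I$. Claim 1, applied in $C$ to the connected set $X$, gives $I'\subseteq I$ with $|I'|<t$ that has a neighbor in each such $D$. Since $C$ is $S_t$-free, each vertex of $I'$ is mixed on fewer than $t$ components. So all but at most $(t-1)^2$ of these components are complete to a vertex of $I'$. Select $I'$ and the vertices $w_D$ of the exceptional components.

Let $Z$ consist of $X$ and the vertices selected for all $k$ sets $I$. It is dominating, and it is connected because $X\subseteq Z\subseteq N[X]$. □

We will use the recursion twice, so we state it for a general class.

**Lemma 7.** *Let $1\le\xi\le\kappa$, and consider a class of graphs $G$ with the following properties.*

- **(A1)** *Every connected $k$-colorable induced subgraph $C$ has sets $X\subseteq Z\subseteq V(C)$ such that $Z$ is connected and dominates $C$, $|Z|\le\kappa$, $|X|\le\xi$, and $\omega(C-N[X])<\omega(C)$.*
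- **(A2)** *A $k$-cover of any connected set can be computed in time $\tau$.*
- **(A3)** *MWIS can be solved in polynomial time in blob graphs of $G$.*

*Then Max Partial $H$-Coloring can be solved in this class in time $(2kn)^{O(\kappa k)}\tau^{O(\xi k)}$.*

*Proof.* We describe a procedure $\mathsf{Solve}(\Lambda,w)$, where $\Lambda$ is a set of assignments with positive revenues. It returns a solution contained in $\Lambda$ whose revenue is at least that of every solution $\phi\subseteq\Lambda$ with $\omega(G[\operatorname{dom}\phi])\le w$. The returned solution need not itself obey this clique bound. The call with all positive assignments and $w=k$ solves the instance.

For $w=0$, return the empty solution. For $w\ge1$, a *guess* consists of:

- a solution $\chi\subseteq\Lambda$ whose domain $Z$ is connected and has at most $\kappa$ vertices;
- a set $X\subseteq Z$ with $|X|\le\xi$;
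- a tuple $(U_c,W_c)_{c\in[k]}$ from the $k$-cover of $Z$; and
- for each $x\in X$, a tuple $(U^x_c,W^x_c)_{c\in[k]}$ from the $k$-cover of $\{x\}$.

Given a guess, let $\Lambda'$ consist of those $(u,c)\in\Lambda$ that conflict with no assignment of $\chi$ and satisfy
$$u\in U_c\cap\bigcap_{x\in X}(U^x_c\cup W^x_c).$$
Partition $\Lambda'$ into at most $2^\xi$ *parts* according to $N(u)\cap X$. Discard the guess if two assignments from different parts conflict. Otherwise call $\mathsf{Solve}(\cdot,w-1)$ on each part. The union of $\chi$ and the returned solutions is a solution contained in $\Lambda$. We call it a *candidate*.

**Claim 5.** *Let $\phi\subseteq\Lambda$ be a solution, and let $C$ be the vertex set of a component of $G[\operatorname{dom}\phi]$ with $\omega(G[C])\le w$. Then some candidate $\psi$ has $\mathsf{rev}(\psi)\ge\mathsf{rev}(\phi|_C)$ and has its domain anti-complete to $\operatorname{dom}\phi-C$.*

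*Proof of Claim.* Take $X$ and $Z$ from (A1), and let $\chi=\phi|_Z$. Write $C_c=C\cap\phi^{-1}(c)$. For $Z$, choose a tuple capturing the sets $I_c=C_c-Z$ and $J_c=\phi^{-1}(c)-C$. For each $x\in X$, choose a tuple capturing the sets $I^x_c=C_c\cap N(x)$ and $J^x_c=C_c-N[x]$. Then $\phi|_{C-Z}\subseteq\Lambda'$.

This guess is not discarded. Indeed, let $(u,c)$ and $(v,d)$ lie in different parts; say that $x\in X$ is adjacent to $u$ but not to $v$. Then $u\in U^x_c$ and $v\in W^x_d$. If $uv$ is an edge, then some edge joins $I^x_c$ and $J^x_d$, so $cd\in E(H)$.

The vertices of $C-Z$ whose assignments fall in one part either have a common neighbor in $X\subseteq C$ or lie in $C-N[X]$. In both cases they induce a graph of clique number at most $w-1$. By induction, the resulting candidate $\psi$ satisfies $\mathsf{rev}(\psi)\ge\mathsf{rev}(\phi|_C)$.

Finally, every $I_c$ is anti-complete to every $J_d$. Hence the set $Z\cup\bigcup_cU_c$, which contains $\operatorname{dom}\psi$, is anti-complete to $\bigcup_dJ_d=\operatorname{dom}\phi-C$. ⌟

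A *piece* is the restriction of a candidate to a component of its domain. Form the blob graph of the domains of all pieces, weighted by their revenues, and find a maximum-weight independent set using (A3). Return the union of the corresponding pieces. This is a solution contained in $\Lambda$.

To verify the guarantee, let $\phi\subseteq\Lambda$ satisfy the clique bound $w$. Replace its components one at a time by candidates, always applying Claim 5 to the current solution. The components not yet replaced remain components, and the revenue never decreases. We end with a union of pairwise anti-complete pieces. So the returned solution is at least as good as $\phi$.

Each call considers $g\le(2kn)^{O(\kappa)}\tau^{\xi+1}$ guesses, makes at most $2^\xi g$ recursive calls, and builds a blob graph on at most $gn$ vertices. The recursion has depth $k$, which gives the claimed running time. □

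**Theorem 8.** *For every fixed $t$, Max Partial $H$-Coloring can be solved in $\{P_6,S_t\}$-free graphs in time $2^{O(k^3)}n^{O(k^2)}$.*

*Proof.* We may assume $t\ge2$. Lemma 6 gives (A1) with $\kappa=O(k)$ and $\xi=3$. Lemma 5 gives (A2) with $\tau=2^{O(k^2)}n^{O(k)}$. Lemma 4 and Theorem 1 give (A3). Now apply Lemma 7. □

The first case of the next theorem extends [16] from complete graphs to all $H$. The second case is folklore.

**Theorem 9.** *For all fixed $r$ and $H$, Max Partial $H$-Coloring can be solved in polynomial time in $(P_5+rP_1)$-free graphs and in $rP_2$-free graphs.*

*Proof.* Let $G$ be $(P_5+rP_1)$-free. We verify the hypotheses of Lemma 7.

(A1): If $C$ is $P_5$-free, use Lemma 6. Otherwise take an induced $P_5$ in $C$ and a maximal independent set among the vertices of $C$ anti-complete to it. This set has fewer than $r$ vertices, and together with the path it dominates $C$. Join its vertices to the path by shortest paths in $C$. These have bounded length, because $G$ is $P_{2r+5}$-free. Take the union as $X=Z$.

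(A2): We first build a $1$-cover of $Z$. The pair $(A,B)$ captures all $I,J$ that are not anti-complete, so let $I$ and $J$ be anti-complete. If $|J|<r$, use $(A-N(J),J)$. Otherwise guess $J_0\subseteq J$ of size $r$. The graph $G-N[J_0]$ is $P_5$-free and contains $Z$, $I$ and $J-J_0$. Applied in this graph, Lemma 5 lists a pair $(U,W)$ capturing $I$ and $J-J_0$. Use $(U,W\cup J_0)$.

To obtain a $k$-cover, choose a pair $(U_{cd},W_{cd})$ from the $1$-cover for each $c,d\in[k]$, in all possible ways. Put $U_c=\bigcap_dU_{cd}$ and $W_d=\bigcap_cW_{cd}$.

(A3): By Lemma 4, the blob graph is $(P_5+rP_1)$-free. Try all its independent sets of size at most $r$. For each one of size exactly $r$, delete its closed neighborhood and apply Theorem 1 to the $P_5$-free remainder.

Now let $G$ be $rP_2$-free. Its maximal independent sets can be listed in polynomial time [2]. Let $\phi$ be an optimum solution. For each pair $cd\notin E(H)$, including $c=d$, guess a maximal independent set containing $\phi^{-1}(c)\cup\phi^{-1}(d)$. Permit $(u,c)$ only if $u$ lies in all sets guessed for pairs involving $c$. Permitted assignments of different vertices never conflict, so each vertex can be optimized separately. □

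## 5 Excluding a biclique with pendant vertices

Galvin, Rival and Sands [9] proved that for all $\ell,q$ there is $N$ such that every $P_\ell$-free graph with a path on $N$ vertices contains $K_{q,q}$ as a subgraph. We need the following variant. In both statements the path need not be induced.

**Lemma 10.** *For all $\ell,r,p$ there is $L$ such that, in a $\{P_\ell,K^+_{r,r}\}$-free graph $G$, every path whose edges can be partitioned into $p$ induced matchings of $G$ has fewer than $L$ edges.*

*Proof.* We assume $\ell\ge3$ and use induction on $p$. The case $p=0$ is trivial. Let $P$ be a very long path as in the statement. Orient it, and label each edge by its matching. By induction there is $g\ge1$, depending only on $\ell,r,p$, such that any $g$ consecutive edges carry all $p$ labels. A *word* is the sequence of labels of $g$ consecutive edges. There are at most $m=p^g$ words.

Let $g=h_0<h_1<\dots<h_m=L$, where each $h_{j+1}$ is sufficiently large in terms of $h_j,\ell,r,p$. We claim that for some $j$ there is a subpath $P'$ with $h_{j+1}$ edges such that every subpath of $P'$ with $h=h_j$ edges contains all words of $P'$. Otherwise we could pass through nested subpaths with $h_m,h_{m-1},\dots,h_0$ edges, losing a word at each step. The last subpath would then contain no word, which is absurd.

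Cut $P'$ into consecutive disjoint *blocks* of $h+1$ vertices, discarding the remainder. Their blob graph has a long path, and it is $P_\ell$-free by Lemma 4. By [9] it contains a large biclique. The pigeonhole principle and the bipartite Ramsey theorem now give distinct blocks $X_1,\dots,X_r,Y_1,\dots,Y_r$ such that:

- all $X_i$ have the same label sequence, and so do all $Y_j$; and
- the adjacency matrix between $X_i$ and $Y_j$, with rows and columns in path order, is the same nonzero matrix $M$ for all $i,j$.

A *cell* is a submatrix formed by two consecutive rows and two consecutive columns. It corresponds to a path edge of $X_1$ and a path edge of $Y_1$. Cells have two properties.

1. If the two edges have the same label, then the cell is zero.
2. If three entries of a cell are zero, then so is the fourth.

The first property holds by the definition of an induced matching. For the second, note that the corresponding edges in $X_1,\dots,X_r$ form an induced matching, as do those in $Y_1,\dots,Y_r$. If the cell had exactly one nonzero entry, then the ends of these $2r$ edges would induce $K^+_{r,r}$.

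Some word occurs in both $X_1$ and $Y_1$. Its two occurrences determine a square submatrix of order $g+1$. By property 1, its main diagonal and the two neighboring diagonals are zero. By property 2 and induction on the distance from the main diagonal, the whole square is zero.

Extend this square to a maximal zero submatrix on an interval $R$ of rows and an interval $C$ of columns. Suppose that some row $a\notin R$ is next to $R$, and let $e$ be the path edge joining $a$ to $R$. The columns in $C$ span at least $g$ path edges, so one of these has the label of $e$. By property 1, row $a$ has a zero in $C$. By property 2, this zero spreads to all of $C$, contradicting maximality. The same argument applies to columns. Hence $M=0$, a contradiction. □

**Theorem 11.** *For all $\ell,r,k$ there is $\ell'$ such that $\Gamma(G,H)$ is $P_{\ell'}$-free whenever $G$ is $\{P_\ell,K^+_{r,r}\}$-free. Consequently, for fixed $\ell,r,H$, Max Partial $H$-Coloring can be solved in these graphs in time $n^{O(\log^2n)}$.*

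*Proof.* Consider an induced path in $\Gamma(G,H)$. Assignments of the same vertex conflict, so each vertex of $G$ occurs on it at most twice, and then consecutively. Let $v_1,\dots,v_s$ be the distinct vertices that occur, in order.

For each $i<s$, the path has an edge from some $(v_i,c_i)$ to some $(v_{i+1},d_i)$. Thus $v_iv_{i+1}\in E(G)$ and $c_id_i\notin E(H)$. Label the edge $v_iv_{i+1}$ by $(c_i,d_i,i\bmod3)$.

If two edges have the same label $(c,d,\cdot)$, then the corresponding edges of the induced path are anti-complete in $\Gamma(G,H)$. None of $cc$, $cd$, $dd$ is an edge of $H$, so the two edges are anti-complete in $G$ as well. Hence Lemma 10, with $p=3k^2$, bounds $s$. The algorithm applies Theorem 1 to the assignments with positive revenue. □

## 6 Hardness for the remaining forbidden graphs

**Theorem 12.**

- **(a)** *For some $H$, Max Partial $H$-Coloring is NP-hard in $(P_3+P_2)$-free graphs.*
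- **(b)** *If $F$ is not an induced subgraph of any $K^+_{r,r}$, then for some $\ell$ and $H$ the problem is NP-hard in $\{P_\ell,F\}$-free graphs.*

*Proof.* We reduce from Maximum Independent Set in a graph $R$ of maximum degree three, which is NP-hard [12]. Fix an odd integer $p\ge3$. For (b), require also that $p\ge|V(F)|+2$.

Greedily color $R$ with ten colors so that vertices at distance at most two get different colors. Replace each edge by a path $u_0u_1\dots u_{3p}$, where $u_0$ is the end with the smaller color. Call the resulting graph $G_0$. Subdividing an edge twice raises the independence number by exactly one [24], so it is NP-hard to compute $\alpha(G_0)$.

Let $T$ be obtained from $K_{10}$ by the same subdivision. The coloring extends to a homomorphism $\theta\colon G_0\to T$ that is injective on each neighborhood. Call $\theta(v)$ the *type* of $v$. Two vertices are *far* if their types are distinct and non-adjacent in $T$.

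Let $H$ be the complement of $T$. Give revenue $1$ to each $(v,\theta(v))$ and revenue $-1$ to all other assignments. If $G$ is obtained from $G_0$ by adding edges between far vertices, then the new edges create no conflicts between positive assignments. So the optimum for $G$ is $\alpha(G_0)$. It remains to choose the new edges.

For (a), add all edges between far vertices. Suppose that an edge $uv$ is anti-complete to an induced $P_3$. Then $\theta(u)\ne\theta(v)$, and all types on the $P_3$ lie in $N_T[\theta(u)]\cap N_T[\theta(v)]$. Since $T$ has girth at least five, this set consists of at most one vertex or of two adjacent vertices. The vertices of such types induce a graph of maximum degree at most one, a contradiction.

Part (a) proves (b), with $\ell=6$, when $F$ contains an induced $P_3+P_2$. So assume that $F$ is $(P_3+P_2)$-free. Define the following sets, where the vertices are taken from every subdivided edge:

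- $X_1$ consists of the vertices $u_p$, and $Y_1$ of the vertices $u_{2p}$;
- $X_2$ consists of the *pairs* $\{u_p,u_{p+1}\}$, and $Y_2$ of the *pairs* $\{u_{2p},u_{2p+1}\}$.

For $j\in\{1,2\}$, obtain $G_j$ from $G_0$ by making $X_j$ complete to $Y_j$. All new edges join far vertices.

An induced path in $G_j$ has at most one vertex in $X_j$ or at most one vertex in $Y_j$. Every component of $G_j-X_j$ or of $G_j-Y_j$ has at most $9p+1$ vertices. Thus $G_j$ is $P_{18p+4}$-free. Moreover, $G_1$ is triangle-free, which settles the case when $F$ contains a triangle.

Now let $F$ be triangle-free. We show that $G_2$ is $F$-free. Suppose that $F$ is an induced subgraph of $G_2$. Call a graph *hairy* if it arises from a complete bipartite graph with nonempty sides by attaching at most one pendant path to each vertex.

By the choice of $p$, each component of $G_0[V(F)]$ meets at most one object among the pairs and the vertices of $R$. So it is a path or a subdivided claw, and hence it is a single vertex or hairy. Suppose that $F$ meets both $X_2$ and $Y_2$. Being triangle-free, $F$ then has at most one vertex from each pair. Each such vertex is an end of a path component of $G_0[V(F)]$, and the new edges merge these paths into one hairy graph. In all cases, every component of $F$ is a single vertex or hairy.

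If $F$ is $P_3$-free, then its components are vertices and edges, and it is an induced subgraph of some $K^+_{r,r}$. Otherwise, since $F$ is $(P_3+P_2)$-free, exactly one component $F_0$ has an edge. As $K^+_{r+1,r+1}$ contains an induced $K^+_{r,r}+P_1$, it suffices to find $F_0$ in some $K^+_{r,r}$.

This is immediate if all pendant paths of $F_0$ have one edge. Otherwise let $u-v-w$ be the last three vertices of a longer pendant path, where $w$ is the leaf. The graph $F_0-\{u,v,w\}$ is anti-complete to $vw$, so it is $P_3$-free. Hence the components of $F_0-u$ are vertices and edges. Each is joined to $u$ by exactly one edge, as $F_0$ is connected and triangle-free. So $F_0$ is an induced subgraph of some $S_r$, and thus of $K^+_{r,r}$. This contradicts the assumption on $F$. □

Theorems 11 and 12(b) give (R3).

For (R4), recall that 3-Coloring is NP-hard in $F$-free graphs unless $F$ is a disjoint union of paths [6, 18]. A disjoint union of paths with no induced $P_3+P_2$ is an induced subgraph of some $rP_2$ or $P_5+rP_1$. So (R4) follows from Theorems 9 and 12(a).

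## 7 Dependence on the number of colors

**Theorem 13.** *Suppose that, for some $\varepsilon>0$, Max Partial $K_k$-Coloring can be solved*

- **(a)** *in $\{P_6,S_3\}$-free graphs in time $2^{k^{O(1)}}n^{O(k^{2-\varepsilon})}$, or*
- **(b)** *in $P_5$-free graphs in time $2^{k^{O(1)}}n^{O(k^{3/2-\varepsilon})}$.*

*Then, for some $\delta>0$, 3-SAT with $N$ clauses can be solved in time $2^{O(N^{1-\delta})}$.*

We use an intermediate problem. A *network* consists of a graph $R$ of maximum degree at most three, an integer $D$, and, for each vertex $v$, a nonempty set $Q_v$ of functions from the edges at $v$ to $[D]$. It is *satisfiable* if there are $q_v\in Q_v$ with $q_u(e)=q_v(e)$ for every edge $e=uv$. Subdividing an edge preserves satisfiability if the new vertex receives the set of constant functions.

The first step is a standard compression in the spirit of Marx [21], with the two-phase routing of Valiant and Brebner [27].

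**Lemma 14.** *Let $d\ge2$, and let a 3-CNF formula with $N\ge8^d$ clauses be given. In time $2^{O(dN/2^d)}$ one can either determine that it is unsatisfiable, or compute an equivalent network with $d2^d$ vertices and $\log D=O(dN/2^d)$.*

*Proof.* After a linear increase in size, each variable occurs a bounded number of times. Distribute the variables and clauses evenly among the $r=2^d$ vertices of the $d$-dimensional hypercube.

For each ordered pair $(s,s')$, consider the occurrences of variables placed at $s$ in clauses placed at $s'$. Distribute them evenly among all $r$ intermediate vertices $z$. Route each occurrence from $s$ to $z$ and then to $s'$, correcting bits from left to right in both legs.

Any given ordered pair of vertices is joined by $O(N/r^2+r)=O(N/r^2)$ legs. Each vertex lies on at most $(d+1)r$ of the $r^2$ bit-correcting paths. So the set $V_s$ of variables routed through $s$ has size $O(dN/r)$. For each variable, the vertices $s$ whose sets $V_s$ contain it form a connected set, which includes the places of all its clauses.

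Replace each $s$ by a path on $d$ vertices, each inheriting one hypercube edge. Each of these vertices chooses a truth assignment of $V_s$ that satisfies the clauses placed at $s$. If there is none, the formula is unsatisfiable. The value on an edge is the restriction to the variables shared by its ends. By the connectivity noted above, this network is equivalent to the formula. □

**Lemma 15.** *Let $R$ have $m$ vertices and maximum degree at most three. In time $2^{m^{O(1)}}$ one can find a subdivision of $R$ with $O(m)$ vertices and a homomorphism from it to a bipartite graph $T$ that is injective on edges. We can require either that*

- **(a)** *$T$ has $O(m^{1/2})$ vertices, or that*
- **(b)** *$T$ has $O(m^{2/3})$ vertices and no cycle of length four.*

*Proof.* It suffices to prove existence, since exhaustive search then gives the time bound.

(a) Subdivide each edge once. A graph of bounded degree on $O(m)$ vertices has a proper coloring with $O(m^{1/2})$ colors in which no two edges carry the same pair of colors [19]. Let $T$ be complete bipartite, with a copy of the color set on each side.

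(b) Let $T$ be the incidence graph of a projective plane of prime order $q=\Theta(m^{1/3})$. Choose the constant large enough that $V(R)$ can be mapped to the points with at most $q/100$ vertices per point and with adjacent vertices at different points. For this, properly $4$-color $R$ and spread each color class over its own quarter of the points.

Consider an edge of $R$ whose ends are at points $p$ and $p''$. Each of the $q^2$ points $p'$ off the line $pp''$ gives a *route* for this edge, namely the path of length four in $T$ through $p,p',p''$. An edge of $T$ is an end edge of at most $3q^2/100$ routes, and a middle edge of at most $3q^2/100$ routes. So every route shares an edge with fewer than $q^2/4$ other routes.

Haxell [15] proved that if a graph of maximum degree $\Delta$ is partitioned into classes of size at least $2\Delta$, then some independent set meets every class. Hence we can choose pairwise edge-disjoint routes for all edges of $R$. □

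**Lemma 16.** *Let a network on $R$ be given, with a homomorphism $\gamma$ from $R$ to a bipartite graph $T$ on $[k]$ that is injective on edges. In time polynomial in $|V(R)|$, $D$ and $k$, its satisfiability reduces to Max Partial $K_k$-Coloring in a $\{P_6,S_3\}$-free graph $G$. If $T$ has no cycle of length four, then $G$ is $P_5$-free.*

*Proof.* Orient $R$ arbitrarily. We construct $G$ together with lists; assignments outside the lists have revenue $-1$.

- For each vertex $v$, make $Q_v$ a clique whose vertices have the list $\{\gamma(v)\}$. The revenue of $q\in Q_v$ is $10D+\sum_{e\text{ entering }v}q(e)-\sum_{e\text{ leaving }v}q(e)$.
- For each edge $e=(u,v)$, add an independent set $Y_e=\{y_1,\dots,y_D\}$ whose vertices have the list $\{\gamma(u),\gamma(v)\}$ and revenue $2$. Join $q\in Q_u$ to $y_i$ when $i>q(e)$. Join $q\in Q_v$ to $y_i$ when $i\le q(e)$.
- Join every two vertices whose lists are disjoint.

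An optimum solution colors exactly one vertex $q_v$ of each $Q_v$. Indeed, if it colored none, then coloring one would gain at least $7D$, while uncoloring the incident sets $Y_e$ would lose at most $6D$. For $e=(u,v)$, the vertex $y_i\in Y_e$ can then be colored unless $q_u(e)<i\le q_v(e)$. So the total revenue is
$$10D\,|V(R)|+\sum_{e=(u,v)}\big(2D-|q_u(e)-q_v(e)|\big).$$
Hence the optimum determines whether the network is satisfiable.

Let $G_c$ be the subgraph induced by the vertices with $c$ in their lists. We use four properties of $G$.

- **(P1)** The lists of the vertices of any independent set have a common color. This is because they are pairwise intersecting vertices or edges of the triangle-free graph $T$.
- **(P2)** Two vertices that share two colors lie in the same set $Y_e$, because $\gamma$ is injective on edges.
- **(P3)** In each component of $G_c$, all edges meet one clique $Q_v$, whose vertices have the list $\{c\}$. In particular, no component of $G_c$ contains two anti-complete edges.
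- **(P4)** Two anti-complete edges do not meet the same set $Y_e$. Otherwise their other ends would be mixed on $Y_e$, so both would lie in the clique $Q_u\cup Q_v$, where $e=(u,v)$.

Suppose that $v_1-\dots-v_6$ is an induced path. By (P2) and (P4), $v_1$ and $v_6$ share at most one color. Applying (P1) to $\{v_1,v_3,v_6\}$ and $\{v_1,v_4,v_6\}$, we see that $v_1,v_3,v_4,v_6$ lie in one graph $G_c$. By (P3) and symmetry, we may assume that $v_3$ has the list $\{c\}$. Then $v_5$ lies in $G_c$ by (P1), and the path $v_3-v_4-v_5-v_6$ lies in one component of $G_c$. The edge $v_5v_6$ must meet the clique containing $v_3$, a contradiction.

Suppose that the paths $x-a_i-b_i$, for $i\in[3]$, form an induced $S_3$. Let $c$ be a common color of $x,b_1,b_2,b_3$. By (P2) and (P4), it is the only color shared by any two of the $b_i$. Each $a_i$ forms an independent set with two of the $b_j$, so it also lies in $G_c$. This contradicts (P3).

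Finally, suppose that $v_1-\dots-v_5$ is an induced path. As before, $v_1$ and $v_5$ share exactly one color $c$, and $v_3$ lies in $G_c$. If $v_2$ lay in $G_c$, then $v_1$ or $v_2$ would have the list $\{c\}$. Then $v_4$ would lie in $G_c$ too, contradicting (P3). By symmetry, neither $v_2$ nor $v_4$ lies in $G_c$.

Thus $v_1$ has a list $\{c,c_1\}$, where $c_1$ is in the list of $v_4$. Likewise, $v_5$ has a list $\{c,c_2\}$, where $c_2\ne c_1$ is in the list of $v_2$. A common color of $v_2$ and $v_4$ differs from $c$, and it is equal or adjacent in $T$ to each of $c_1$ and $c_2$. So $T$ has a cycle of length three or four. Since $T$ is bipartite, the length is four. □

*Proof of Theorem 13.* Assume $\varepsilon\le1/2$. Apply Lemmas 14, 15 and 16 with $2^d=\Theta(N^\eta)$, where $\eta>0$ is a small constant, and put $m=d2^d$. The resulting instance has $\log n=O(d^2N/m)$. It has $k=O(m^{1/2})$ in case (a) and $k=O(m^{2/3})$ in case (b). In both cases the total running time is at most
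$$2^{\,m^{O(1)}+O(d^2Nm^{-\varepsilon/2})}.$$
If $\eta$ is small enough, this is $2^{O(N^{1-\delta})}$ for some $\delta>0$. □

## 8 Open problems

The main gap left by this work is the running time in (R3).

**Question 1.** Is Max Partial $H$-Coloring polynomial-time solvable in $\{P_\ell,K^+_{r,r}\}$-free graphs for all fixed $\ell$, $r$ and $H$?

By Theorem 11, a negative answer would refute the conjecture that MWIS is polynomial-time solvable in $P_\ell$-free graphs for every $\ell$.

For $t\ge3$, Theorems 8 and 13 determine the power of $k$ in the exponent, under the Satisfiability Hypothesis. For $t=2$ they place it between $3/2$ and $2$.

**Question 2.** Can Max Partial $H$-Coloring be solved in $P_5$-free graphs in time $2^{k^{O(1)}}n^{O(k^{3/2})}$?
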